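\documentclass[a4paper,oneside,11pt]{article}

\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}

\newtheorem{de}{Definition}[section]
\newtheorem{theo}[de]{Theorem}
\newtheorem{prop}[de]{Proposition}
\newtheorem{lemma}[de]{Lemma}
\newtheorem*{maintheo}{Main Theorem}

\newcommand{\Out}{\mathrm{Out}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\calx}{\mathcal{X}}
\newcommand{\calz}{\mathcal{Z}}
\newcommand{\calr}{\mathcal{R}}
\newcommand{\AT}{\mathcal{AT}}
\newcommand{\FAT}{\mathcal{FAT}}
\newcommand{\cvb}{\overline{cv}_N}
\newcommand{\CVb}{\overline{CV}_N}
\newcommand{\bd}{\partial_\infty}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of the dimension bounds for the Gromov boundaries of three hyperbolic $\Out(F_N)$-graphs}
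\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bestvina, Horbez and Wade that the Gromov boundaries of the intersection graph, the free factor graph and the cyclic splitting graph of $F_N$ have topological dimension at most $2N-3$, $2N-2$ and $3N-5$. It uses no train-tracks, folding sequences or cohomological dimension.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

By theorems of Masur--Minsky \cite{MM} and Klarreich \cite{Kla}, the curve graph of a surface of finite type is hyperbolic, and its Gromov boundary is the space of ending laminations. This space is a quotient of a subset of a sphere, but quotient maps can raise dimension, so its finite dimensionality requires an argument. Gabai \cite{Gab} gave one using train-tracks, and Bestvina--Bromberg \cite{BB} refined it into a linear bound on the asymptotic dimension of the curve graph.

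The same issue arises for three hyperbolic graphs on which $\Out(F_N)$ acts: the \emph{intersection graph} $I_N$, the \emph{free factor graph} $FF_N$ and the \emph{cyclic splitting graph} $FZ_N$. Points of their boundaries are equivalence classes of $\bbR$-trees in the boundary of outer space \cite{BR,DT,Ham,Hor}. The purpose of this paper is to give a simpler proof of the following result.

\begin{maintheo}[Bestvina--Horbez--Wade \cite{BHW}]
For every $N\ge 2$, the topological dimensions of the three boundaries satisfy
\[
\dim\bd I_N\le 2N-3,\qquad \dim\bd FF_N\le 2N-2,\qquad \dim\bd FZ_N\le 3N-5.
\]
\end{maintheo}

The proof in \cite{BHW}, which is the only earlier one we know of, stratifies the boundaries by an index of train-tracks. It shows that the strata are $0$-dimensional by means of three kinds of folding moves, a further move called specialization, and the geometry of folding paths in $FZ_N$. The bound $3N-5$ is then recovered through cohomological dimension.

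We start from the same descriptions of the boundaries and the same estimates of Gaboriau--Levitt, and use none of the lemmas of \cite{BHW}. Our first step is to show that the topology of $\bd FZ_N$ is generated by the strict inequalities between $\|g\|+\|h\|$, $\|gh\|$ and $\|gh^{-1}\|$. Two short arguments, outlined below, then give the theorem.

\paragraph*{Bounding the dimension by chains.} Fix a countable subbase of a separable metrizable space, and let $R(y)$ be the set of its members that do not contain the point $y$. If $y$ is on the boundary of a subbasic set and we approach it from inside that set, then the sets $R(y_n)$ accumulate on a proper subset of $R(y)$. By induction, the dimension is at most the length of the longest descending chain of limits of such sets (Lemma~\ref{chain}). For instance, take $\bbR^n$ with the half-spaces $\{x_i>q\}$ and $\{x_i<q\}$, where $q$ is rational. Each step in a chain pushes one rational coordinate infinitesimally to one side, so chains have length at most $n$.

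\paragraph*{The boundaries of $FF_N$ and $I_N$.} Points of $\bd FF_N$ are represented by arational trees $T$. We give names to the branch points of $T$, in a way that does not depend on $T$, and take for $R(T)$ the relation of naming the same point. A limit relation contained in $R(T)$ can be pictured as an infinitesimal blow-up of the branch points of $T$. We count its orbits of classes with trivial stabilizer. This number increases at each step of a chain, and never exceeds the Gaboriau--Levitt index of $T$, which is at most $2N-2$. For points of $\bd I_N$ the tree $T$ is free, and the count starts at $1$ or more.

\paragraph*{The boundary of $FZ_N$.} Here point stabilizers need not be cyclic, and we argue differently: we show that the quotient map onto $\bd FZ_N$ does not raise dimension. A convex combination of length functions of compatible trees is again a length function. Averaging with a partition of unity therefore gives a continuous approximate section of the quotient map, along which covers can be pulled back.

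\paragraph*{Relation to earlier work.} Our count is a descendant of the proof in \cite[Section~3]{BHW} that the index goes up on the boundary of a cell. Comparing two trees through the three quantities above comes from Guirardel--Levitt \cite[Appendix~A]{GL17} and Bering \cite{Ber}. Convexity was already used in \cite{Hor}, to show that the fibres of the quotient map are contractible. The two topological tools are classical in spirit: Lemma~\ref{chain} is a version of the comparison between topological dimension and the Krull dimension of a lattice of open sets, as in Vinokurov \cite{Vin} and Isbell \cite{Isb}, and the averaging is that of the selection theorems of Michael \cite{Mic} and Browder \cite{Bro}. We prove both in the form we need.

\paragraph*{Organization of the paper.} Section~\ref{sec-background} states the results that we quote. Section~\ref{sec-signs} describes the topology of $\bd FZ_N$. The two arguments above occupy Sections~\ref{sec-chains} and~\ref{sec-section}, which are independent of each other, and Section~\ref{sec-end} concludes.

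\paragraph*{Remaining questions.} We do not improve the three bounds, or decide whether they are sharp for large $N$. Our covers come from compactness arguments and carry no metric information, so they say nothing about the asymptotic dimension of the graphs, which was one motivation for the train-track covers of \cite{BHW}.

\section{Trees, hyperbolic graphs and their boundaries}\label{sec-background}

\subsection{Outer space and length functions}

Fix $N\ge 2$. Let $cv_N$ be unprojectivized outer space. Its closure $\cvb$ consists of the nontrivial minimal very small actions of $F_N$ on $\bbR$-trees \cite{CL,BF94}; in particular it contains all nontrivial minimal actions with trivial arc stabilizers. We identify a tree $T\in\cvb$ with its translation length function $g\mapsto\|g\|_T$, a point of the metrizable locally convex space $\bbR^{F_N}$. If $T_n\to T$ and $q\in T$, then there are points $q_n\in T_n$ with $d(q_n,gq_n)\to d(q,gq)$ for all $g\in F_N$ \cite{Pau}.

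Fix a basis of $F_N$. By Serre's lemma, the sum of $\|g\|_T$ over all words $g$ of length at most $2$ is positive. We realize the compactified outer space $\CVb$ as the set of trees for which this sum is $1$. It is thus a compact subset of an affine hyperplane of $\bbR^{F_N}$ \cite{CM}. Its subset of trees that are not both free and simplicial is denoted by $\partial CV_N$.

A \emph{direction} at $v\in T$ is a component of $T\setminus\{v\}$. We write $G_v$ for the stabilizer of $v$, and $\alpha_v$ for the number of $G_v$-orbits of directions at $v$.

\begin{theo}[Gaboriau--Levitt \cite{GL95}]\label{GL}
The space $\partial CV_N$ has dimension $3N-5$. If $T\in\cvb$ has trivial arc stabilizers, then, summing over the orbits of branch points,
\[
\sum_{v}\big(\alpha_v+2\rank(G_v)-2\big)\le 2N-2.
\]
\end{theo}

The \emph{median} $m(x,y,z)$ of three points of a tree is the common point of $[x,y]$, $[y,z]$ and $[z,x]$; three distinct ends also have a median. Maps between trees are assumed equivariant. A map $f$ \emph{preserves alignment} if $y\in[x,z]$ implies $f(y)\in[f(x),f(z)]$. Such a map commutes with medians. Two trees are \emph{compatible} if some tree has alignment-preserving maps onto both.

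Every length function $\ell\in\cvb$ has the following property, for all $g,h\in F_N$:
\begin{equation}\label{twice}
\text{the maximum of }\ \ell(g)+\ell(h),\ \ \ell(gh),\ \ \ell(gh^{-1})\ \text{ is attained at least twice.}
\end{equation}
Indeed, in $cv_N$ this is the usual formula for the product of two hyperbolic elements \cite[Section~1]{CM}, and it is a closed condition. Property \eqref{twice} implies the two Culler--Morgan axioms on pairs of elements, so the first statement below is a special case of Parry's theorem.

\begin{theo}[Parry \cite{Par}; Guirardel--Levitt {\cite[Theorem~A.10 and its proof]{GL17}}]\label{sum}
\leavevmode
\begin{enumerate}
\item A function $\ell:F_N\to[0,\infty)$ that vanishes at $1$, is invariant under inversion and conjugation, and satisfies \eqref{twice}, is the length function of an action on an $\bbR$-tree.
\item Let $T,T'\in\cvb$. If the sum of their length functions is a length function, then $T$ and $T'$ are compatible. More precisely, the sum is the length function of a minimal tree with alignment-preserving maps $f,f'$ onto $T,T'$, whose metric is $d(x,y)=d_T(fx,fy)+d_{T'}(f'x,f'y)$.
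\end{enumerate}
\end{theo}

\subsection{The cyclic splitting graph}

The graph $FZ_N$ has a vertex for each splitting of $F_N$ over trivial or cyclic subgroups, and an edge for each compatible pair. It is hyperbolic \cite{Man}. A tree in $\CVb$ is \emph{$\calz$-averse} if no tree of $\CVb$ is compatible both with it and with such a splitting. Let $\calx_N\subseteq\CVb$ be the set of these trees. They have dense orbits by Levitt's decomposition \cite{Lev}. Hence they lie in $\partial CV_N$ and have trivial arc stabilizers \cite[Lemma~4.2]{LL}. A tree is \emph{mixing} if every segment is covered by finitely many translates of any given nondegenerate segment.

\begin{theo}[Horbez \cite{Hor}, see also Hamenst\"adt \cite{Ham}]\label{bdy-fz}
There is a surjective quotient map $p:\calx_N\to\bd FZ_N$ with the following properties.
\begin{enumerate}
\item If $T'\in\CVb$ is compatible with $T\in\calx_N$, then $T'\in\calx_N$ and $p(T')=p(T)$.
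\item Each fibre of $p$ contains a mixing tree, and every tree in a fibre has an alignment-preserving map onto every mixing tree in that fibre.
\end{enumerate}
\end{theo}

\subsection{The free factor graph and the intersection graph}

The graph $FF_N$ records the inclusions between conjugacy classes of proper free factors; for $N=2$ it is taken to be the Farey graph. The graph $I_N$ joins each simplicial tree of $\cvb\setminus cv_N$ to those of its elliptic conjugacy classes that are primitive or represent the boundary of a once-holed surface with fundamental group $F_N$. Both are hyperbolic \cite{BF14,Man2}, and we only need to know their boundaries.

A tree in $\partial CV_N$ is \emph{arational} if every proper free factor acts freely and simplicially on its minimal subtree. Let $\AT_N$ be the set of arational trees, and $\FAT_N$ the subset of those with a free action. Write $T\sim T'$ if there is an alignment-preserving bijection $T\to T'$.

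\begin{theo}\label{bdy-ff}
\leavevmode
\begin{enumerate}
\item \textup{(Reynolds \cite{Rey}, Horbez \cite[Section~4.3]{Hor2})} Arational trees are mixing and $\calz$-averse, and their point stabilizers are trivial or infinite cyclic.
\item \textup{(Bestvina--Reynolds \cite{BR}, Hamenst\"adt \cite{Ham}, Dowdall--Taylor \cite{DT}; see also \cite{GH})} There are homeomorphisms $\bd FF_N\cong\AT_N/{\sim}$ and $\bd I_N\cong\FAT_N/{\sim}$. The inclusions $\FAT_N\subseteq\AT_N\subseteq\calx_N$ induce topological embeddings $\bd I_N\subseteq\bd FF_N\subseteq\bd FZ_N$.
\end{enumerate}
\end{theo}

For each $\xi\in\bd FZ_N$ we fix a mixing tree $T_\xi\in p^{-1}(\xi)$, which we take to be arational when $\xi\in\bd FF_N$.

\section{Signs and the topology of $\bd FZ_N$}\label{sec-signs}

Given $g,h\in F_N$ and $T\in\cvb$, put
\[
\lambda_0=\|g\|_T+\|h\|_T,\qquad \lambda_1=\|gh\|_T,\qquad \lambda_{-1}=\|gh^{-1}\|_T.
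\]

\begin{de}[\textbf{\emph{Signs}}]
A \emph{sign} is an element $(g,h,\eps)$ of the countable set $\Sigma=F_N\times F_N\times\{0,1,-1\}$. We let $\sigma(T)$ be the set of signs $(g,h,\eps)$ for which $\lambda_\eps<\max(\lambda_0,\lambda_1,\lambda_{-1})$. For $\xi\in\bd FZ_N$ we let $\sigma(\xi)=\sigma(T_\xi)$. A set of signs is \emph{consistent} if it contains at most one sign for each pair $(g,h)$.
\end{de}

By \eqref{twice}, the set $\sigma(T)$ is consistent. For a given sign $s$, the condition $s\in\sigma(T)$ is open in $T$. This section proves the following.

\begin{prop}\label{subbase}
The sets $U_s=\{\xi\mid s\in\sigma(\xi)\}$, for $s\in\Sigma$, are open and form a subbase of $\bd FZ_N$.
\end{prop}

In particular $\bd FZ_N$, which is metrizable like every Gromov boundary, is separable. We first relate signs to compatibility and to medians.

\begin{lemma}\label{convex}
Let $T,T'\in\CVb$ be such that $\sigma(T)\cup\sigma(T')$ is consistent. Then $T$ and $T'$ are compatible. If both have trivial arc stabilizers, then every convex combination $T''$ of their length functions belongs to $\CVb$, and $\sigma(T'')\subseteq\sigma(T)\cup\sigma(T')$.
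\end{lemma}

\begin{proof}
For each pair $(g,h)$, consistency gives two of the three indices at which the maximum is attained both in $T$ and in $T'$. So every positive linear combination of the two length functions satisfies \eqref{twice}, and has no sign outside $\sigma(T)\cup\sigma(T')$. Theorem~\ref{sum}, applied to rescalings of $T$ and $T'$, shows that they are compatible and that the combination is the length function of a minimal tree $T''$. Every nondegenerate arc of $T''$ has nondegenerate image in $T$ or in $T'$. So if these have trivial arc stabilizers, then so does $T''$, and $T''$ is very small.
\end{proof}

For $g\in F_N$ and a point $q$ of a tree, put $\pi_g(q)=m(g^{-1}q,q,gq)$.

\begin{lemma}\label{medians}
Let $T\in\cvb$ have trivial arc stabilizers. Let $g,h\in F_N$, let $q\in T$, and let $r=\pi_g(\pi_h(q))$. Then, for $\eps=\pm1$,
\begin{align*}
(g,h,0)\in\sigma(T)&\iff \pi_h(r)\ne r,\\
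(g,h,\eps)\in\sigma(T)&\iff \pi_{gh^\eps}(r)\neq r\ \text{ or }\ m(g^{-1}r,r,h^\eps r)\ne r.
\end{align*}
\end{lemma}

\begin{proof}
Let $C_g$ be the axis of $g$, or its fixed set if it is elliptic. Then $\pi_g$ is the nearest-point projection to $C_g$. This is clear if $g$ is trivial or hyperbolic. Otherwise $C_g$ is a single point, and neither $g$ nor $g^2$ fixes a direction there, which gives the same conclusion. So $r\in C_g$, and $\delta:=d(r,C_h)$ is the distance from $C_g$ to $C_h$. For $\eps=\pm1$ we have
\begin{equation}\label{two-ineq}
\lambda_\eps\ \le\ d(r,gh^\eps r)\ =\ d(g^{-1}r,h^\eps r)\ \le\ d(g^{-1}r,r)+d(r,h^\eps r)\ =\ \lambda_0+2\delta.
\end{equation}
When $\delta>0$, we have $\lambda_{\pm1}=\lambda_0+2\delta$ by \cite[Section~1]{CM}. So in all cases the maximum of the three quantities is $\lambda_0+2\delta$. Hence $(g,h,0)\in\sigma(T)$ exactly when $r\notin C_h$, and $(g,h,\eps)\in\sigma(T)$ exactly when one of the two inequalities in \eqref{two-ineq} is strict. The first is strict when $r\notin C_{gh^\eps}$, and the second when $r\notin[g^{-1}r,h^\eps r]$.
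\end{proof}

\begin{lemma}\label{fibre}
For $\xi\in\bd FZ_N$ and $T\in\CVb$, the following are equivalent:
\begin{enumerate}
\item $T\in p^{-1}(\xi)$;
\item $\sigma(\xi)\subseteq\sigma(T)$;
\item $\sigma(\xi)\cup\sigma(T)$ is consistent.
\end{enumerate}
\end{lemma}

\begin{proof}
If $T\in p^{-1}(\xi)$, there is an alignment-preserving map $f:T\to T_\xi$, and both trees have trivial arc stabilizers. Apply Lemma~\ref{medians} at a point $q\in T$ and at $f(q)$. As $f$ commutes with medians, and points with distinct images are distinct, we get $\sigma(\xi)\subseteq\sigma(T)$. The second condition clearly implies the third. The third implies the first by Lemma~\ref{convex} and Theorem~\ref{bdy-fz}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{subbase}]
To see that $U_s$ is open, we check that $p^{-1}(U_s)$ is open in $\calx_N$. If it is not, there is a sequence $T_n\to T$ in $\calx_N$ such that $\xi=p(T)$ lies in $U_s$ and no $\xi_n=p(T_n)$ does. We may assume that $T_{\xi_n}$ converges to some $T'\in\CVb$. By Lemma~\ref{fibre} we have $\sigma(\xi)\subseteq\sigma(T)$ and $\sigma(\xi_n)\subseteq\sigma(T_n)$. So each sign in $\sigma(\xi)\cup\sigma(T')$ belongs to $\sigma(T_n)$ for all large $n$, and this union is consistent. Lemma~\ref{fibre} now gives $s\in\sigma(T')$. Therefore $s\in\sigma(\xi_n)$ for large $n$, a contradiction.

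As $\Sigma$ is countable, it remains to show that $\xi_n\to\xi$ whenever each sign of $\xi$ belongs to $\sigma(\xi_n)$ for all large $n$. Every subsequence of $(T_{\xi_n})$ has a further subsequence converging to some $T'\in\CVb$. Along it, each sign in $\sigma(\xi)\cup\sigma(T')$ eventually belongs to $\sigma(\xi_n)$. So this union is consistent, and $T'\in p^{-1}(\xi)$. By continuity of $p$, the points $\xi_n$ converge to $\xi$ along that subsequence, which suffices.
\end{proof}

\section{Chains of blow-ups of an arational tree}\label{sec-chains}

\subsection{From chains to dimension}

For separable metrizable spaces, the covering and small inductive dimensions agree and are monotone under inclusion, and a finite union of closed subsets of dimension at most $n$ has dimension at most $n$ \cite[Chapter~1]{Eng}. For a countable set $J$, we give the set $2^J$ of its subsets the product topology, which is compact and metrizable.

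\begin{lemma}\label{chain}
Let $Y$ be a separable metrizable space with a countable subbase $(O_j)_{j\in J}$. For $y\in Y$ let $R(y)=\{j\mid y\notin O_j\}$, and let $\calr(Y)$ be the closure of $\{R(y)\mid y\in Y\}$ in $2^J$. Assume that $k\le n$ for every $y\in Y$ and every chain
\[
R(y)=R_0\supsetneq R_1\supsetneq\dots\supsetneq R_k
\]
in $\calr(Y)$. Then $\dim Y\le n$.
\end{lemma}

\begin{proof}
We use induction on $n$. For $n=-1$ the assumption says that $Y$ is empty. Let $n\ge0$, fix $j\in J$, and let $B$ be the boundary of $O_j$, with the induced subbase. Then $\calr(B)\subseteq\calr(Y)$, and all members of $\calr(B)$ contain $j$.

For every $R\in\calr(B)$, there is $R'\in\calr(Y)$ with $R'\subseteq R\setminus\{j\}$. Indeed, if $R=R(y)$ with $y\in B$, choose points $y_i\in O_j$ converging to $y$, and let $R'$ be an accumulation point of the sets $R(y_i)$. The general case follows by taking limits, as $\calr(Y)$ is compact.

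So every chain in $\calr(B)$ can be extended by one step in $\calr(Y)$, and $\dim B\le n-1$ by induction. The boundary of a finite intersection of sets $O_j$ is contained in the union of their boundaries. Thus $Y$ has a base of open sets whose boundaries have dimension at most $n-1$.
\end{proof}

\subsection{Naming the branch points}

Let $\Omega$ be the conjugacy class of a primitive element $a$, on which $F_N$ acts by conjugation. In an arational tree $T$, every $x\in\Omega$ is hyperbolic, so it has an attracting end $x^+$. These ends are pairwise distinct: if $x^+=y^+$, then $x^{-1}y$ fixes a ray because $\|x\|_T=\|y\|_T$, and so $x=y$.

\begin{de}[\textbf{\emph{Expressions}}]
A \emph{triple} is a three-element subset of $\Omega$. The set $\Theta$ of \emph{expressions} is the smallest set that contains the triples and contains the formal symbol $m(u,u',u'')$ whenever it contains $u,u',u''$. The \emph{value} $u_T\in T$ of an expression in an arational tree $T$ is obtained by replacing each triple $\{x,y,z\}$ by $m(x^+,y^+,z^+)$ and computing the medians. We let
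\[
R(T)=\{(u,u')\in\Theta\times\Theta\mid u_T=u'_T\}.
\]
\end{de}

The set $\Theta$ is countable, $F_N$ acts on it, and $u\mapsto u_T$ is equivariant. The value $u_T$ is a branch point of the convex hull of the ends that occur in $u$. Alignment-preserving bijections respect values, so $R(T)$ depends only on the point $\xi=p(T)$ of $\bd FF_N$, and we also write it $R(\xi)$.

\begin{lemma}\label{subbase-ff}
The sets $O_{u,u'}=\{\xi\mid (u,u')\notin R(\xi)\}$, for $u,u'\in\Theta$, are open and form a subbase of $\bd FF_N$.
\end{lemma}

\begin{proof}
For openness, it suffices to show that $d(u_T,u'_T)$ is continuous on $\AT_N$. Let $T_n\to T$ in $\AT_N$, and take $q\in T$ and $q_n\in T_n$ with $d(q_n,gq_n)\to d(q,gq)$ for all $g$. For $x\in\Omega$ and $k\ge 1$, the segment $[q,x^kq]$ follows the ray from $q$ to $x^+$ for a length of at least $k\|a\|_T$. Choose $k$ so large that the Gromov products satisfy
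\[
(x^kq\,|\,y^kq)_q<k\|a\|_T
\]
for all distinct $x,y\in\Omega$ that occur in $u$ or $u'$. Then the segments diverge at the same points as the rays, so $u_T$ and $u'_T$ can be computed with the points $x^kq$ in place of the ends $x^+$. The same inequalities, and so the same conclusion, hold in $(T_n,q_n)$ for large $n$. In a tree, the distance from a point $w$ to $m(q_1,q_2,q_3)$ is $\max_{i\ne j}(q_i|q_j)_w$. So distances between iterated medians of finitely many points are continuous functions of the distances between these points, and continuity follows.

Now apply Lemma~\ref{medians} in $T_\xi$, taking for $q$ the value of a fixed expression. Every point appearing in that lemma is then the value of an expression that does not depend on $\xi$. So each $U_s\cap\bd FF_N$ is a union of one or two sets $O_{u,u'}$, and we conclude by Proposition~\ref{subbase}.
\end{proof}

\subsection{The length of a chain}

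Let $\calr$ be the closure of $\{R(T)\mid T\in\AT_N\}$ in $2^{\Theta\times\Theta}$.

\begin{prop}\label{length}
Let $T$ be arational, and let $R(T)=R_0\supsetneq R_1\supsetneq\dots\supsetneq R_k$ be a chain in $\calr$. Then $k\le 2N-2$. If $T$ is free, then $k\le 2N-3$.
\end{prop}

A condition that involves finitely many expressions and holds for all the relations $R(T)$ also holds for every $R\in\calr$. Therefore every $R\in\calr$ is an $F_N$-invariant equivalence relation on $\Theta$, with the following properties.
\begin{itemize}
\item[(a)] Every expression $u$ is equivalent to a triple, formed from elements of $\Omega$ that occur in $u$.
\item[(b)] The triples contained in a set of $n\ge3$ elements of $\Omega$ meet at most $n-2$ classes.
\item[(c)] A nontrivial element of $F_N$ preserves at most one class.
\end{itemize}
Here (b) holds because the convex hull of $n$ ends has at most $n-2$ branch points, and (c) holds because arc stabilizers are trivial.

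Call a class of $R$ \emph{free} if its stabilizer in $F_N$ is trivial, and let $b(R)$ be the number of orbits of free classes. The proposition comes from two lemmas, in which $T$ is an arational tree.

\begin{lemma}\label{bounded}
If $R\in\calr$ and $R\subseteq R(T)$, then $b(R)\le 2N-2$.
\end{lemma}

\begin{lemma}\label{increasing}
If $R,R'\in\calr$ and $R'\subsetneq R\subseteq R(T)$, then $b(R')>b(R)$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{length}]
The lemmas give $b(R_0)+k\le b(R_k)\le 2N-2$. If $T$ is free, then all classes of $R_0$ are free, so $b(R_0)\ge1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{bounded}]
As $R\subseteq R(T)$, each class of $R$ has a well-defined value in $T$, which is a branch point. Fix a branch point $v$. By Theorem~\ref{GL}, it is enough to show that the free classes with value $v$ form at most $\alpha_v+2\rank(G_v)-2$ orbits under $G_v$.

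Choose a subset $\Omega_v\subseteq\Omega$, made of at most $\alpha_v$ orbits of $G_v$, such that every direction at $v$ that contains an end $x^+$ with $x\in\Omega$ contains one with $x\in\Omega_v$. We claim that every class with value $v$ contains a triple of elements of $\Omega_v$.

By (a), the class contains a triple $\{x,y,z\}$, and $x^+,y^+,z^+$ lie in three distinct directions at $v$. Suppose that $x'\ne x$ has its attracting end in the same direction as $x^+$. In $T$, the triples $\{x,y,z\}$ and $\{x',y,z\}$ have value $v$, and $\{x,x',y\}$ does not. So the last triple is $R$-equivalent to neither of the first two. By (b) with $n=4$, the first two are $R$-equivalent. We can thus replace $x$, $y$ and $z$ in turn by elements of $\Omega_v$, proving the claim.

If $G_v$ is trivial, then $\Omega_v$ has at most $\alpha_v$ elements, and by (b) there are at most $\alpha_v-2$ classes with value $v$.

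Otherwise $G_v=\langle c\rangle$ is infinite cyclic. Fix representatives of the $G_v$-orbits in $\Omega_v$, and let $B_L$ be the set of their translates by the elements $c^i$ with $|i|\le L$. Consider $\beta\ge 1$ free classes with value $v$, in distinct orbits. For some $L$, each of them contains a triple of elements of $B_L$. Their translates by the elements $c^i$ with $|i|\le M$ are $(2M+1)\beta$ distinct classes, each containing a triple of elements of $B_{L+M}$. So (b) gives
\[
(2M+1)\beta\le|B_{L+M}|\le(2L+2M+1)\alpha_v.
\]
Letting $M\to\infty$, we obtain $\beta\le\alpha_v$, as required.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{increasing}]
Each class $C$ of $R$ is a union of classes of $R'$, and at least one $C$ splits into several. We compare the contributions of the orbit of $C$ to $b(R)$, which is finite by Lemma~\ref{bounded}, and to $b(R')$.

If $C$ is free, it contributes $1$ to $b(R)$. The $R'$-classes in $C$ are free and lie in distinct orbits. They contribute at least $1$ to $b(R')$, and at least $2$ if $C$ splits.

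If $C$ is not free, it contributes $0$ to $b(R)$. Its stabilizer fixes a point of $T$, so it is infinite cyclic, and it contains the stabilizer of every $R'$-class in $C$. Two nontrivial subgroups of $\mathbb{Z}$ intersect nontrivially, so by (c) at most one of these $R'$-classes is not free. Hence if $C$ splits, it contributes at least $1$ to $b(R')$.
\end{proof}

\section{The map $p$ does not raise dimension}\label{sec-section}

\begin{prop}\label{no-raise}
We have $\dim\bd FZ_N\le\dim\calx_N$.
\end{prop}

We will deduce this from the existence of approximate sections of $p$.

\begin{lemma}\label{selection}
For each $\xi\in\bd FZ_N$, let $O(\xi)$ be an open subset of $\bbR^{F_N}$ containing $p^{-1}(\xi)$. Assume that for each $\xi$, we have $O(\xi)\subseteq O(\eta)$ for all $\eta$ close enough to $\xi$. Then there is a continuous map $f:\bd FZ_N\to\bbR^{F_N}$ with $f(\xi)\in O(\xi)$ for all $\xi$.
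\end{lemma}

\begin{proof}[Proof of Proposition~\ref{no-raise}]
Let $d=\dim\calx_N$, and let $(V_i)$ be a finite open cover of $\bd FZ_N$. There is a cover of $\calx_N$ by relatively open sets $A_i\subseteq p^{-1}(V_i)$ that has multiplicity at most $d+1$. Fix a metric inducing the topology of $\bbR^{F_N}$, and let
\[
O_i=\{\ell\in\bbR^{F_N}\mid \dist(\ell,\calx_N)<\dist(\ell,\calx_N\setminus A_i)\},
\]
where the distance to the empty set is infinite. This set is open and contains $A_i$. If $\ell$ belongs to several of the $O_i$, then a point of $\calx_N$ that almost minimizes the distance to $\ell$ belongs to all the corresponding $A_i$. So the family $(O_i)$ also has multiplicity at most $d+1$.

Let $O(\xi)$ be the union of the $O_i$ for which $\xi\in V_i$. These sets satisfy the assumptions of Lemma~\ref{selection}, which gives a map $f$. The open sets $V_i\cap f^{-1}(O_i)$ cover $\bd FZ_N$, refine $(V_i)$, and have multiplicity at most $d+1$.
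\end{proof}

\begin{proof}[Proof of Lemma~\ref{selection}]
Write $\Sigma$ as an increasing union of finite sets $\Sigma_n$, $n\in\mathbb{N}$, and let
\[
\Delta_n(\xi)=\{T\in\CVb\mid\sigma(T)\cap\Sigma_n\subseteq\sigma(\xi)\}.
\]
These sets contain $T_\xi$ and decrease with $n$. By Proposition~\ref{subbase}, for fixed $n$ and $\xi$ we have $\Delta_n(\xi)\subseteq\Delta_n(\eta)$ for all $\eta$ close enough to $\xi$. We write $\conv$ for the convex hull in $\bbR^{F_N}$.

\medskip\noindent\textbf{Claim.} For every $\xi$ there is $n$ such that $\conv\Delta_n(\eta)\subseteq O(\eta)$ for all $\eta$ in some neighborhood of $\xi$.

\medskip
Otherwise there is a sequence $\xi_n\to\xi$ with $\conv\Delta_n(\xi_n)\not\subseteq O(\xi_n)$, and hence $\conv\Delta_n(\xi_n)\not\subseteq O(\xi)$ for large $n$. Restrict $n$ to a subsequence along which $\sigma(\xi_n)$ converges in $2^\Sigma$, to a set $\tau$. Then $\tau$ is consistent, and it contains $\sigma(\xi)$ by Proposition~\ref{subbase}. Consider the compact set
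\[
\Delta=\{T\in\CVb\mid\sigma(T)\subseteq\tau\}.
\]
By Lemma~\ref{fibre}, it is contained in $p^{-1}(\xi)$. In particular its trees have trivial arc stabilizers, so it is convex by Lemma~\ref{convex}. As $\bbR^{F_N}$ is locally convex, $\Delta$ has a convex open neighborhood $O'\subseteq O(\xi)$.

If trees $T_n\in\Delta_n(\xi_n)$ accumulate on $T$, then each sign of $T$ belongs to $\sigma(T_n)\cap\Sigma_n\subseteq\sigma(\xi_n)$ for infinitely many $n$, so $T\in\Delta$. By compactness of $\CVb$, it follows that $\Delta_n(\xi_n)\subseteq O'$ for large $n$. Then $\conv\Delta_n(\xi_n)\subseteq O'\subseteq O(\xi)$. This contradiction proves the claim.

\medskip
Let $n(\xi)$ be the least integer for which the claim holds at $\xi$. Then $n(\eta)\le n(\xi)$ for $\eta$ close to $\xi$. So $\xi$ has an open neighborhood $W_\xi$ such that
\[
T_\xi\in\Delta_{n(\xi)}(\eta)\subseteq\Delta_{n(\eta)}(\eta)\qquad\text{for all }\eta\in W_\xi.
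\]
Take a locally finite partition of unity $(\varphi_\xi)$ subordinate to the cover $(W_\xi)$, and let $f(\eta)=\sum_\xi\varphi_\xi(\eta)\,T_\xi$. This map is continuous, and $f(\eta)\in\conv\Delta_{n(\eta)}(\eta)\subseteq O(\eta)$.
\end{proof}

\section{Conclusion of the proof}\label{sec-end}

\begin{proof}[Proof of the Main Theorem]
Since $\calx_N\subseteq\partial CV_N$, Proposition~\ref{no-raise} and Theorem~\ref{GL} give $\dim\bd FZ_N\le 3N-5$.

Apply Lemma~\ref{chain} to $Y=\bd FF_N$, with the subbase of Lemma~\ref{subbase-ff}. The set attached to a point $\xi$ is the relation $R(\xi)$, and $\calr(Y)=\calr$. Proposition~\ref{length} then gives $\dim\bd FF_N\le 2N-2$.

Finally, apply Lemma~\ref{chain} to the subspace $Y=\bd I_N$, with the induced subbase. We have $\calr(Y)\subseteq\calr$, and the chains to be considered start at $R(T)$ for a free arational tree $T$. Proposition~\ref{length} gives $\dim\bd I_N\le 2N-3$.
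\end{proof}

\small
\begin{thebibliography}{99}

\bibitem{Ber} E.~A. Bering IV, \emph{Length function compatibility for group actions on real trees}, arXiv:1708.07078.

\bibitem{BB} M.~Bestvina and K.~Bromberg, \emph{On the asymptotic dimension of the curve complex}, Geom. Topol. \textbf{23} (2019).

\bibitem{BF94} M.~Bestvina and M.~Feighn, \emph{Outer limits}, preprint (1994).

\bibitem{BF14} M.~Bestvina and M.~Feighn, \emph{Hyperbolicity of the complex of free factors}, Adv. Math. \textbf{256} (2014).

\bibitem{BHW} M.~Bestvina, C.~Horbez and R.~D. Wade, \emph{On the topological dimension of the Gromov boundaries of some hyperbolic $\Out(F_N)$-graphs}, arXiv:1610.02115.

\bibitem{BR} M.~Bestvina and P.~Reynolds, \emph{The boundary of the complex of free factors}, Duke Math. J. \textbf{164} (2015).

\bibitem{Bro} F.~E. Browder, \emph{The fixed point theory of multi-valued mappings in topological vector spaces}, Math. Ann. \textbf{177} (1968).

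\bibitem{CL} M.~M. Cohen and M.~Lustig, \emph{Very small group actions on $\bbR$-trees and Dehn twist automorphisms}, Topology \textbf{34} (1995).

\bibitem{CM} M.~Culler and J.~W. Morgan, \emph{Group actions on $\bbR$-trees}, Proc. London Math. Soc. \textbf{55} (1987).

\bibitem{DT} S.~Dowdall and S.~J. Taylor, \emph{The co-surface graph and the geometry of hyperbolic free group extensions}, J. Topol. \textbf{10} (2017).

\bibitem{Eng} R.~Engelking, \emph{Dimension theory}, North-Holland, 1978.

\bibitem{Gab} D.~Gabai, \emph{On the topology of ending lamination space}, Geom. Topol. \textbf{18} (2014).

\bibitem{GL95} D.~Gaboriau and G.~Levitt, \emph{The rank of actions on $\bbR$-trees}, Ann. Sci. \'Ecole Norm. Sup. \textbf{28} (1995).

\bibitem{GH} V.~Guirardel and C.~Horbez, \emph{Boundaries of relative factor graphs and subgroup classification for automorphisms of free products}, Geom. Topol. \textbf{26} (2022).

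\bibitem{GL17} V.~Guirardel and G.~Levitt, \emph{JSJ decompositions of groups}, Ast\'erisque \textbf{395} (2017).

\bibitem{Ham} U.~Hamenst\"adt, \emph{The boundary of the free splitting graph and the free factor graph}, arXiv:1211.1630.

\bibitem{Hor} C.~Horbez, \emph{Hyperbolic graphs for free products, and the Gromov boundary of the graph of cyclic splittings}, J. Topol. \textbf{9} (2016).

\bibitem{Hor2} C.~Horbez, \emph{The Tits alternative for the automorphism group of a free product}, arXiv:1408.0546.

\bibitem{Isb} J.~Isbell, \emph{Graduation and dimension in locales}, in Aspects of topology, London Math. Soc. Lecture Note Ser. \textbf{93}, 1985.

\bibitem{Kla} E.~Klarreich, \emph{The boundary at infinity of the curve complex and the relative Teichm\"uller space}, preprint (1999).

\bibitem{Lev} G.~Levitt, \emph{Graphs of actions on $\bbR$-trees}, Comment. Math. Helv. \textbf{69} (1994).

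\bibitem{LL} G.~Levitt and M.~Lustig, \emph{Irreducible automorphisms of $F_n$ have north-south dynamics on compactified outer space}, J. Inst. Math. Jussieu \textbf{2} (2003).

\bibitem{Man} B.~Mann, \emph{Hyperbolicity of the cyclic splitting graph}, Geom. Dedicata \textbf{173} (2014).

\bibitem{Man2} B.~Mann, \emph{Some hyperbolic $\Out(F_N)$-graphs and nonunique ergodicity of very small $F_N$-trees}, Ph.D. thesis, University of Utah, 2014.

\bibitem{MM} H.~Masur and Y.~Minsky, \emph{Geometry of the complex of curves I: Hyperbolicity}, Invent. Math. \textbf{138} (1999).

\bibitem{Mic} E.~Michael, \emph{Continuous selections I}, Ann. of Math. \textbf{63} (1956).

\bibitem{Par} W.~Parry, \emph{Axioms for translation length functions}, in Arboreal group theory, Math. Sci. Res. Inst. Publ. \textbf{19}, 1991.

\bibitem{Pau} F.~Paulin, \emph{The Gromov topology on $\bbR$-trees}, Topology Appl. \textbf{32} (1989).

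\bibitem{Rey} P.~Reynolds, \emph{Reducing systems for very small trees}, arXiv:1211.3378.

\bibitem{Vin} V.~G. Vinokurov, \emph{A lattice method of defining dimension}, Dokl. Akad. Nauk SSSR \textbf{168} (1966).

\end{thebibliography}

\end{document}
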